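\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{inf}}_{#1}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{inf}}_{#1}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\J}[1]{\mathrel{J_{#1}}}

\title[A short proof on the learning power of jumps]{On the learning power of Friedman-Stanley jumps: a short proof}
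\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Friedman-Stanley jump, continuous reducibility, learning of structures, infinitary logic}
\subjclass[2020]{03E15, 03C57, 68Q32}

\begin{document}

\begin{abstract}
Continuous reducibility gives a way to measure how hard it is to learn a countable family of structures. Cipriani, Marcone, and San Mauro showed that the finite Friedman-Stanley jumps of $=_\N$ and $=_{\N^\N}$ learn precisely the families whose members have distinct infinitary $\Sigma_m$-theories, where $m$ depends on the jump. We give a short, self-contained proof of their theorem. Its core is the observation that a set of natural numbers defined with two extra quantifiers can be traded for a countable family of sets defined without them.
\end{abstract}

\maketitle

\section{Introduction}

Classification problems are usually compared by Borel reducibility \cite{FS,Gao}. This comparison says little about a class of structures with only countably many isomorphism types, since the number of types is then all that matters. Continuous reductions retain much more information, and they have an interpretation in algorithmic learning theory.

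In the model studied by Bazhenov, Fokina, and San Mauro \cite{BFS}, a learner reads the diagram of a structure from a known countable family $\K$ and must eventually settle on its isomorphism type. Bazhenov, Cipriani, and San Mauro \cite{BCS} proved that such a learner exists exactly when isomorphism on the copies of members of $\K$ continuously reduces to $E_0$, the relation of eventual agreement of binary sequences. Accordingly, they called $\K$ \emph{$E$-learnable} when there is a continuous reduction to the equivalence relation $E$. For several choices of $E$, the $E$-learnable families have been described by means of infinitary sentences \cite{BFS,BCS,BCJSS}.

Cipriani, Marcone, and San Mauro obtained such a description for all finite iterates of the Friedman-Stanley jump $E\mapsto E^+$ over the two basic equality relations. Call a family a \emph{$\Sinf{m}$-poset} if any two of its members disagree on some $\Sinf{m}$-sentence.

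\begin{theorem}[{\cite[Theorem 1.1]{CMS}}]\label{thm:main}
For every $n\geq 1$ and every countable family $\K$ of pairwise nonisomorphic structures with domain $\N$,
\begin{itemize}
\item $\K$ is $=_{\N}^{n+}$-learnable if and only if it is a $\Sinf{2n-1}$-poset;
\item $\K$ is $=_{\N^\N}^{n+}$-learnable if and only if it is a $\Sinf{2n}$-poset.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a short proof of \Cref{thm:main}. The only earlier proof we know is that of \cite{CMS}, where most of the work lies in the right-to-left direction. There, the truth value of one sentence is coded by one of two canonical arrays, called \emph{full} and \emph{initial}. Conjunctions of such codes are computed by \emph{permission operators}, whose correctness needs a separate induction. This yields a reduction, for pairs of structures, to a relation built from jumps and countable powers. The powers are then removed by a tagging operator, and a compactness argument passes from pairs to arbitrary families.

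We avoid all of these steps by changing the induction hypothesis. We code a \emph{set of natural numbers}, and we allow it to depend on a point of an \emph{arbitrary} zero-dimensional space. A set can record the truth values of countably many sentences at once, so powers, tags, and compactness are not needed. Conjunctions are taken before the induction hypothesis is applied, where they are just finite intersections of Borel sets, so nothing ever has to be computed from the codes. The inductive step comes down to one identity, \eqref{eq:key} below.

The device behind that identity is to make every failed witness produce a finite set, and to hide the failures by listing the finite sets anyway. It is not new. Miller and Ng \cite[Theorem 2.4]{MN} used it to reduce equality of $\Sigma^0_3$ sets computably to equality of uniformly c.e.\ families. It also occurs in work of Andrews and San Mauro on the computable jump \cite[Section 3]{AS}, and in the base case $n=2$ of \cite[Lemma 3.3]{CMS}. Our contribution is a formulation in which it can simply be iterated.

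For the left-to-right direction we use the same separating sets as \cite[Theorem 4.7]{CMS}. In \cite{CMS} they are turned into sentences by combining a hardness theorem for pairs of structures, a computation of the infinitary theories of certain ordinals, and the Pullback Lemma of \cite{KMV}. One application of Vaught's transform \cite{Vaught} suffices, and we include the short classical argument. Thus the proof rests only on elementary properties of Borel sets and Baire category.

\subsection*{Organization of the paper}
\Cref{sec:prelim} fixes notation. \Cref{sec:tools} contains the coding theorem and two separation lemmas, from which \Cref{thm:main} is deduced in \Cref{sec:proof}. \Cref{sec:conclusions} records two consequences.

\section{Preliminaries}\label{sec:prelim}

Our reference for descriptive set theory is \cite{Kechris}.

\subsection{Spaces, languages, structures}
A \emph{space} is a zero-dimensional separable metrizable space. Subspaces and countable products of spaces are spaces. In a space, the $\bS{0}$ sets are the clopen sets, the $\bP{m}$ sets are the complements of the $\bS{m}$ sets, and the $\bS{m+1}$ sets are the countable unions of $\bP{m}$ sets. For $m\geq1$ these are the usual Borel classes. They increase with $m$ and are closed under finite intersections and continuous preimages. A subset of $X\times\N$ is $\bS{m}$ if each of its sections in $X$ is.

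We write $\Fin$ for the collection of finite subsets of $\N$, $[i,\infty)$ for $\{t\in\N: t\geq i\}$, and $\langle\cdot,\cdot\rangle$ for a bijection $\N^2\to\N$. The $k$-th entry of $p\in X^\N$ is its $k$-th \emph{column} $p^{[k]}$.

As in \cite{CMS}, $\La$ is a countable relational language and $\Mod(\La)$ is the space of $\La$-structures with domain $\N$. It has a basis of clopen sets $\{\M:\M\models\theta(0,\dots,l-1)\}$, where $\theta$ ranges over the finitary quantifier-free formulas.

\subsection{Equivalence relations}
The \emph{Friedman-Stanley jump} of an equivalence relation $E$ on $X$ is the relation $E^+$ on $X^\N$ under which $p$ and $q$ are equivalent when their columns meet the same $E$-classes. Its $n$-th iterate is $E^{n+}$. To treat both halves of \Cref{thm:main} together, we define relations $J_m$ on spaces $Y_m$, for $m\geq-1$:
\begin{itemize}
\item $J_{-1}$ is equality on $Y_{-1}=\N$, and $J_0$ is equality on $Y_0=\N^\N$;
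\item $J_{m+2}$ is $J_m^+$, on $Y_{m+2}=Y_m^\N$.
\end{itemize}
Thus $J_{2n-1}$ is $=_\N^{n+}$ and $J_{2n}$ is $=_{\N^\N}^{n+}$.

\subsection{Infinitary logic}
The $\Sinf{0}$- and $\Pinf{0}$-formulas are the finitary quantifier-free formulas. For $m\geq1$, a $\Sinf{m}$-formula is a countable disjunction of formulas $\exists\bar y\,\psi$, each $\psi$ being $\Pinf{r}$ for some $r<m$; the $\Pinf{m}$-formulas are defined dually. We identify logically equivalent formulas. Quantifiers over $\N$ amount to countable unions and intersections, so the models of a $\Sinf{m}$-sentence form a $\bS{m}$ subset of $\Mod(\La)$.

\subsection{Learning families of structures}
A \emph{family} is a countable set $\K\subseteq\Mod(\La)$ of pairwise nonisomorphic structures. Its \emph{learning domain} $\LD(\K)\subseteq\Mod(\La)$ is the space of all copies of its members.

\begin{definition}[\cite{BCS}]
Let $E$ be an equivalence relation on $Y$. The family $\K$ is \emph{$E$-learnable} if some continuous $\Gamma\colon\LD(\K)\to Y$ satisfies
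\[
\M\cong\M'\iff\Gamma(\M)\mathrel{E}\Gamma(\M')\qquad\text{for all }\M,\M'\in\LD(\K).
\]
\end{definition}

In this notation, \Cref{thm:main} says that, for every $m\geq1$, a family is $J_m$-learnable if and only if it is a $\Sinf{m}$-poset.

\section{Three tools}\label{sec:tools}

\subsection{Coding sets of natural numbers}

\begin{definition}
A \emph{$\bS{m}$-assignment} on a space $X$ is a map $W\colon X\to\mathcal{P}(\N)$ such that $\{x: i\in W(x)\}$ is $\bS{m}$ for every $i\in\N$.
\end{definition}

\begin{theorem}\label{thm:coding}
Let $m\geq0$. For every space $X$ and every $\bS{m}$-assignment $W$ on $X$, there is a continuous $f\colon X\to Y_m$ such that, for all $x,y\in X$,
\[
W(x)=W(y)\iff f(x)\J{m}f(y).
\]
\end{theorem}

\begin{proof}
We use induction on $m$. For $m=0$, let $f(x)$ be the characteristic function of $W(x)$.

For $m=1$, write $\{x:i\in W(x)\}=\bigcup_j B_{i,j}$ with each $B_{i,j}$ clopen. Let $f(x)(2\langle i,j\rangle)=i+1$ if $x\in B_{i,j}$, and let all other entries of $f(x)$ be $0$. Then $f$ is continuous, and the range of $f(x)$ is $\{0\}\cup\{i+1:i\in W(x)\}$, as required.

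Now assume the statement for $m$, and let $W$ be a $\bS{m+2}$-assignment on $X$. Choose $\bS{m}$ sets $B_{i,j,t}$ with
\[
i\in W(x)\iff\exists j\,\forall t\ (x\in B_{i,j,t}).
\]
Enumerate $\Fin$ as $D_0,D_1,\dots$, and define $V$ on $X\times\N$ by
\[
V(x,2\langle i,j\rangle)=\{t\geq i: x\in B_{i,j,0}\cap\dots\cap B_{i,j,t}\},
\qquad V(x,2k+1)=D_k.
\]
This is a $\bS{m}$-assignment, because $\bS{m}$ is closed under finite intersections. The set $V(x,2\langle i,j\rangle)$ equals $[i,\infty)$ if $x\in B_{i,j,t}$ for all $t$, and it is finite otherwise. Hence
\begin{equation}\label{eq:key}
\{V(x,k):k\in\N\}=\Fin\cup\{[i,\infty):i\in W(x)\}.
\end{equation}
The induction hypothesis, applied to $V$, gives a continuous $g\colon X\times\N\to Y_m$ such that $V(x,k)=V(y,l)$ if and only if $g(x,k)\J{m}g(y,l)$. Define $f\colon X\to Y_{m+2}$ by $f(x)^{[k]}=g(x,k)$. Then $f$ is continuous, and
\begin{align*}
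f(x)\J{m+2}f(y)&\iff\{V(x,k):k\in\N\}=\{V(y,k):k\in\N\}\\
&\iff W(x)=W(y),
\end{align*}
by the definition of the jump and by \eqref{eq:key}.
\end{proof}

\subsection{Separating the classes of a jump}

\begin{lemma}\label{lem:classes}
For $m\geq-1$, every $J_m$-class is $\bP{m+1}$. For $m\geq1$, given two $J_m$-inequivalent points, some $J_m$-invariant $\bS{m}$ set contains exactly one of them.
\end{lemma}

\begin{proof}
The classes of $J_{-1}$ are clopen and those of $J_0$ are closed. Let $m\geq1$, and assume inductively that the $J_{m-2}$-classes are $\bP{m-1}$. For $a\in Y_{m-2}$, the set
\[
O_a=\{q\in Y_m:\exists k\ (q^{[k]}\J{m-2}a)\}
\]
is $\bS{m}$ and $J_m$-invariant. The $J_m$-class of $p$ is
\[
\bigcap_k O_{p^{[k]}}\ \cap\ \bigcap_l\{q:\exists k\ (q^{[l]}\J{m-2}p^{[k]})\},
\]
a countable intersection of $\bS{m}$ sets, and so it is $\bP{m+1}$. If two points are inequivalent, then one of them has a column $a$ equivalent to no column of the other, and $O_a$ contains exactly one of the two.
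\end{proof}

\subsection{From Borel sets to sentences}
The next lemma and its proof are due to Vaught \cite{Vaught}; see also \cite[Section 16.C]{Kechris}.

\begin{lemma}\label{lem:vaught}
Let $X\subseteq\Mod(\La)$ be closed under isomorphism, let $m\geq1$, and let $P$ be a $\bS{m}$ subset of the space $X$. If $\A,\B\in X$ and $P$ contains every copy of $\A$ and no copy of $\B$, then some $\Sinf{m}$-sentence is true in $\A$ and false in $\B$.
\end{lemma}

\begin{proof}
Let $S_\infty$ be the Polish space of permutations of $\N$. For $\M\in X$ and $g\in S_\infty$, let $\M^g$ be the structure for which $g\colon\M^g\to\M$ is an isomorphism; it depends continuously on $g$. For $\bar a\in\N^k$, let $U_{\bar a}$ be the set of $g$ with $(g(0),\dots,g(k-1))=\bar a$. Let $\delta_l$ be the quantifier-free formula saying that $x_0,\dots,x_{l-1}$ are distinct. By induction on $m$, we find for every $\bS{m}$ set $P$ and every $k$ a $\Sinf{m}$-formula $\varphi_{P,k}(x_0,\dots,x_{k-1})$ such that, for all $\M\in X$ and $\bar a\in\N^k$,
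\begin{equation}\label{eq:vaught}
\M\models\varphi_{P,k}(\bar a)\iff\{g\in U_{\bar a}:\M^g\in P\}\text{ is nonmeager}.
\end{equation}
The sentence $\varphi_{P,0}$ is then as required, since for $k=0$ the set in \eqref{eq:vaught} is $S_\infty$ when $\M=\A$, and empty when $\M=\B$.

If $P$ is open, it is a countable union of sets $\{\M\in X:\M\models\theta_i(0,\dots,l_i-1)\}$, with $\theta_i$ finitary quantifier-free and $l_i\geq k$. The set in \eqref{eq:vaught} is open, so it is nonmeager exactly when it is nonempty. We may therefore take
\[
\varphi_{P,k}=\bigvee_i\exists x_k\dots x_{l_i-1}\,(\delta_{l_i}\wedge\theta_i).
\]

Now let $P=\bigcup_i(X\setminus Q_i)$, with each $Q_i$ in $\bS{m}$. The set in \eqref{eq:vaught} is nonmeager if and only if one of the Borel sets $\{g\in U_{\bar a}:\M^g\notin Q_i\}$ is. By the Baire property, this happens if and only if $\{g\in U_{\bar b}:\M^g\in Q_i\}$ is meager for some $i$ and some repetition-free tuple $\bar b$ extending $\bar a$. We may therefore take the $\Sinf{m+1}$-formula
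\[
\varphi_{P,k}=\bigvee_i\bigvee_{l\geq k}\exists x_k\dots x_{l-1}\,(\delta_l\wedge\neg\varphi_{Q_i,l}).\qedhere
\]
\end{proof}

\section{Proving \texorpdfstring{\Cref{thm:main}}{Theorem 1.1}}\label{sec:proof}

Fix $m\geq1$ and a family $\K$.

\subsection{The right-to-left direction}
Suppose that $\K$ is a $\Sinf{m}$-poset. Since $\K$ is countable, there are $\Sinf{m}$-sentences $\varphi_0,\varphi_1,\dots$ such that any two members of $\K$ disagree on one of them. Then
\[
W(\M)=\{i:\M\models\varphi_i\}
\]
is a $\bS{m}$-assignment on $\LD(\K)$, and $W(\M)=W(\M')$ if and only if $\M\cong\M'$. The function given by \Cref{thm:coding} shows that $\K$ is $J_m$-learnable.

\subsection{The left-to-right direction}
Suppose that $\Gamma\colon\LD(\K)\to Y_m$ witnesses that $\K$ is $J_m$-learnable, and let $\A,\B\in\K$ be distinct. By \Cref{lem:classes}, after possibly exchanging $\A$ and $\B$, some $J_m$-invariant $\bS{m}$ set $O$ contains $\Gamma(\A)$ but not $\Gamma(\B)$. Then $\Gamma^{-1}(O)$ is a $\bS{m}$ subset of $\LD(\K)$ which contains every copy of $\A$ and no copy of $\B$. By \Cref{lem:vaught}, $\A$ and $\B$ disagree on a $\Sinf{m}$-sentence. Hence $\K$ is a $\Sinf{m}$-poset, and \Cref{thm:main} is proved. \qed

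\section{Conclusions}\label{sec:conclusions}

Being a $\Sinf{m}$-poset is a condition on pairs, so a family is $J_m$-learnable as soon as all its two-element subfamilies are. This is the compactness theorem \cite[Theorem 5.3]{CMS}, which was a step in the original proof and is now a consequence.

Moreover, structures play no role in \Cref{thm:coding} or in \Cref{lem:classes}. These two results therefore give a purely topological form of the main theorem.

\begin{corollary}
Let $m\geq1$, and let $E$ be an equivalence relation with countably many classes on a space $X$. Then $E$ continuously reduces to $J_m$ if and only if, for any two distinct $E$-classes, some $E$-invariant $\bS{m}$ set contains exactly one of them.
\end{corollary}

\begin{proof}
Given a reduction, pull back the sets provided by \Cref{lem:classes}. Conversely, choose invariant $\bS{m}$ sets $P_0,P_1,\dots$ separating all pairs of classes, and apply \Cref{thm:coding} to $W(x)=\{i:x\in P_i\}$.
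\end{proof}

\end{document}
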